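\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Critical period and ordering of highest waves]{Critical period and ordering of highest waves for fractional Korteweg--De Vries and Degasperis--Procesi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the single-crested highest waves of the fractional Degasperis--Procesi equation of order $-s\in(-1,0)$. There is a finite critical period $P_*$ such that a highest wave of period $P\in(0,\infty]$ exists if and only if the constant of integration has the sign of $P_*-P$. The wave is unique, up to scaling when $P=P_*$. Existence was previously known for a positive constant and sufficiently small periods. The proof rests on a comparison principle between waves of different periods. It also shows that the speed and the height of the highest wave of the fractional Korteweg--De Vries equation increase strictly with the period.
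\end{abstract}

\maketitle

\section{Introduction}

Let $s\in(0,1)$, and let $\Lambda^{-s}$ be the Fourier multiplier with symbol $\langle\xi\rangle^{-s}=(1+\xi^2)^{-s/2}$. The subject of this paper is the pair of equations
\[
u_t+uu_x+(\Lambda^{-s}u)_x=0,\qquad u_t+uu_x+\tfrac32(\Lambda^{-s}u^2)_x=0,
\]
called the fractional Korteweg--De Vries (fKdV) and the fractional Degasperis--Procesi (fDP) equation. Their traveling waves $\varphi(x-\mu t)$ are governed by
\begin{equation}\label{eq:kdv}
-\mu\varphi+\tfrac12\varphi^2+\Lambda^{-s}\varphi=0
\end{equation}
and
\begin{equation}\label{eq:dp}
-\mu\varphi+\tfrac12\varphi^2+\tfrac32\Lambda^{-s}\varphi^2=\kappa,
\end{equation}
respectively. In \eqref{eq:dp} we take $\mu>0$, and the constant of integration $\kappa\in\R$ is a parameter.

Write $\mathbb S_P=\R/P\Z$ and $\mathbb S_\infty=\R$. By a \emph{highest wave of period} $P\in(0,\infty]$ we mean a bounded, continuous and nonconstant solution on $\mathbb S_P$ with $\max\varphi=\mu$ and a single crest, in the sense that all sets $\{\varphi>\lambda\}$ are connected. If $P=\infty$ we also require the limits at $\pm\infty$ to agree, and call the wave solitary. Translates are identified.

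\subsection{Main results}

{\O}rke \cite{Orke} constructed highest waves of \eqref{eq:kdv} for every finite period, and highest waves of \eqref{eq:dp} for $\kappa>0$ and
\[
P\ll P_0=2\pi/\sqrt{3^{2/s}-1}.
\]
These waves satisfy
\begin{equation}\label{eq:shape}
\begin{gathered}
\varphi\in C^{0,s}(\R)\text{ is even, and smooth and strictly decreasing on }(0,P/2),\\
\mu-\varphi(x)\eqsim|x|^s\quad\text{for }|x|\ll1.
\end{gathered}
\end{equation}
Our main result finds all parameters for which the fDP equation has a highest wave, and all such waves.

\begin{theorem}\label{thm:dp}
For each $s\in(0,1)$ there is a number $P_*=P_*(s)\in(0,\infty)$ such that \eqref{eq:dp} has a highest wave of period $P\in(0,\infty]$ if and only if
\[
\operatorname{sgn}\kappa=\operatorname{sgn}(P_*-P).
\]
Every highest wave satisfies \eqref{eq:shape}, and the following holds.
\begin{itemize}
\item[(i)] If $\kappa>0$, the wave is unique for each $P<P_*$. Its speed is an increasing homeomorphism of $(0,P_*)$ onto $(\sqrt\kappa,\infty)$.
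\item[(ii)] If $\kappa=0$ and $P=P_*$, there is exactly one wave of each speed $\mu>0$, and these waves are multiples of one another.
\item[(iii)] If $\kappa<0$, the wave is unique for each $P\in(P_*,\infty]$. Its speed is a decreasing homeomorphism of $(P_*,\infty]$ onto $[\nu\sqrt{-\kappa},\infty)$, where $\nu=\nu(s)>\sqrt8$. The solitary wave tends to a constant in $(0,\mu/4)$.
\end{itemize}
\end{theorem}

In particular, highest solitary waves exist, but none of them decays to zero. This distinguishes the fractional equation from the classical one ($s=2$), whose peakon $\mu e^{-|x|}$ has $\kappa=0$. The peakon turns out to be the case of equality in the inequality that makes $P_*$ finite.

For $\kappa>0$, small waves of period $P$ bifurcate from the constant solutions exactly when $P<P_0$. Computations reported in \cite[Section 4.2]{Orke} suggest that for some of these periods the branch never reaches a highest wave. We confirm this for small $s$.

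\begin{theorem}\label{thm:gap}
If $s>0$ is sufficiently small, then $P_*(s)<P_0(s)$.
\end{theorem}

We have no closed formula for $P_*$, and we do not determine the sign of $P_*-P_0$ for the remaining values of $s$. For the fKdV equation our method gives the following.

\begin{theorem}\label{thm:kdv}
Let $s\in(0,1)$. For each $P\in(0,\infty]$, equation \eqref{eq:kdv} has exactly two highest waves of period $P$: a wave $\varphi_P$ of speed $\mu_P\in(0,1)$, and its Galilean image $\varphi_P+2-2\mu_P$ of speed $2-\mu_P$. They satisfy \eqref{eq:shape}. The map $P\mapsto\mu_P$ is an increasing homeomorphism of $(0,\infty]$ onto $(0,\mu_\infty]$, where $\frac23<\mu_\infty<1$. If $P<Q\le\infty$, then
\[
\mu_P-\varphi_P(x)<\mu_Q-\varphi_Q(x)\qquad\text{for }0<x\le P/2.
\]
\end{theorem}

Thus a highest fKdV wave is determined by its speed, and its height increases strictly with the period.

\begin{remark}
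We write $X\lesssim Y$ if $X\le CY$, and $X\eqsim Y$ if $X\lesssim Y\lesssim X$. Unless we say otherwise, constants may depend on the kernel and on the functions under consideration, but not on the variables $x,y,t,\varepsilon$.
\end{remark}

\subsection{Background}

The study of cusped waves for equations of this type began with the work of Ehrnstr\"om and Wahl\'en \cite{EW} on the Whitham equation. Besides \cite{Orke}, it has been continued for homogeneous symbols in \cite{HX,Dahne}. Highest solitary waves were found in \cite{TWW,ENW} for the Whitham equation, and by Yadav and Xue \cite{YX} for \eqref{eq:kdv}. The existence part of Theorem~\ref{thm:kdv} is therefore known, and \eqref{eq:shape} is due to \cite{Orke}. The exact behavior at the cusp was obtained in \cite{EMV} for $s=\frac12$, and in \cite{Lien} for $s\ge0.35$. For the classical Degasperis--Procesi equation, see the classification in \cite{Lenells} and the nonlocal treatment in \cite{Arnesen}.

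Less is known about uniqueness. There are computer-assisted proofs of a form of local uniqueness for Whitham's highest wave \cite{EGV}, and of uniqueness for the extreme Stokes wave \cite{Kobayashi}. We know of no earlier result that compares highest waves of different periods for these equations.

Several ideas below are borrowed. The form \eqref{eq:dplin} of the fDP equation is from \cite{Orke}, where it is credited to G.~Bruell, and the reduced equation \eqref{eq:red} is the one studied in \cite{EMV}. Identity \eqref{eq:ham} is a version of the Hamiltonian identities of \cite{CS,FLS}. Li and Yang \cite[Lemma 3.3]{LY} test the linearized equation at the extreme Stokes wave with a derivative, and use the convexity of that wave. We test with $v'+v\cot x$, which requires only a weak form of convexity that can be proved directly. Symmetry of traveling waves is studied in \cite{BEP,BP}; our short argument imitates the continuous Steiner symmetrization of \cite{CHVY}.

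\subsection{Outline}

Section~\ref{sec:prelim} brings both equations to a common form and collects estimates for the kernel. Section~\ref{sec:red} classifies the solutions of this reduced equation. Its central step is Proposition~\ref{prop:coercive}, which lets us build a wave of larger period above a given one by solving an obstacle problem. The three theorems are deduced in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{A common form of the two equations}\label{subsec:class}

Let $\rho$ be a probability measure on $[t_0,\infty)$, for some $t_0>0$, such that $\rho([T,\infty))\eqsim T^{-s}$ for large $T$. Put $e_t(x)=\frac t2e^{-t|x|}$ and
\[
K=\int e_t\,d\rho(t),\qquad Lu=K*u,\qquad m(\xi)=\int\frac{t^2}{t^2+\xi^2}\,d\rho(t).
\]
The symbol $m$ of $L$ is strictly decreasing on $[0,\infty)$, and $m(0)=1$. A dyadic decomposition in $t$ gives
\begin{equation}\label{eq:K}
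|K^{(j)}(x)|\lesssim_j|x|^{s-1-j},\qquad |m^{(j)}(\xi)|\lesssim_j\langle\xi\rangle^{-s-j},
\end{equation}
and $|K'(x)|\gtrsim|x|^{s-2}$ on bounded sets. This class of operators is invariant under dilations of $x$.

It contains the symbols $(1+a)/(a+\langle\xi\rangle^s)$ with $a\ge0$. Indeed, Kato's formula \cite{Kato} states that
\[
\frac1{a+z^{\alpha}}=\frac{\sin\pi\alpha}{\pi}\int_0^\infty\frac{r^\alpha}{|a+e^{i\pi\alpha}r^\alpha|^2}\,\frac{dr}{r+z},\qquad z>0,\quad0<\alpha<1.
\]
With $\alpha=s/2$, $z=1+\xi^2$ and $t^2=1+r$, it produces a measure on $[1,\infty)$ whose density is comparable to $t^{-1-s}$ for large $t$.

For \eqref{eq:kdv} we take $a=0$, so that $L=\Lambda^{-s}$. For \eqref{eq:dp} we take $a=3$. Then $(1+3\Lambda^{-s})^{-1}=1-\frac34L$, and \eqref{eq:dp} is equivalent to
\begin{equation}\label{eq:dplin}
-\mu\varphi+\tfrac12\varphi^2+\tfrac34\mu L\varphi=\tfrac14\kappa.
\end{equation}
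Both equations now reduce to
\begin{equation}\label{eq:red}
u^2=Lu-B,
\end{equation}
by means of the substitutions
\begin{align}
\varphi&=\mu-2u, & B&=\tfrac14\mu(2-\mu) &&\text{for fKdV},\label{eq:subkdv}\\
\varphi&=\mu(1-\tfrac32u), & B&=\tfrac29(1-\kappa/\mu^2) &&\text{for fDP}.\label{eq:subdp}
\end{align}
Highest waves correspond to solutions with $\min u=0$.

\subsection{The kernel on a half-period}

Let $\ell=P/2\in(0,\infty]$. Functions on $[0,\ell]$ are identified with their even, $2\ell$-periodic extensions when $L$ is applied to them. The Dirichlet Green function of $1-t^{-2}\partial_x^2$ on $(0,\ell)$ is the symmetric kernel
\[
g_{\ell,t}(x,y)=t\sinh(ty)\,\frac{\sinh t(\ell-x)}{\sinh t\ell},\qquad 0<y\le x<\ell.
\]
The quotient increases with $\ell$ and equals $e^{-tx}$ for $\ell=\infty$. We put $G=G_\ell=\int g_{\ell,t}\,d\rho(t)>0$, and use the same letters for the integral operators on $(0,\ell)$. The inner product of $L^2(0,\ell)$ is denoted by $\ip\cdot\cdot$.

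If $u$ is continuous and of bounded variation on $[0,\ell]$, then $Lu$ is absolutely continuous, and
\begin{equation}\label{eq:deriv}
(Lu)'(x)=\int_0^\ell G(x,y)\,du(y),\qquad
(e_t*u)(0)=u(0)+\int_0^\ell\frac{\sinh t(\ell-y)}{\sinh t\ell}\,du(y).
\end{equation}
Since $G_\ell\le G_\infty=K(x-y)-K(x+y)$, the bounds \eqref{eq:K} give, uniformly in $\ell$,
\begin{equation}\label{eq:upper}
G(x,y)\lesssim|x-y|^{s-1},\qquad G(x,y)\lesssim xy\max(x,y)^{s-3}\quad\text{if }y\notin(\tfrac x2,2x).
\end{equation}
By a dilation, a finite half-period may be taken equal to $\pi$. In that case $G\sin kx=m(k)\sin kx$.

\begin{lemma}\label{lem:kernel}
Let $\ell=\pi$. Then
\begin{itemize}
\item[(i)] $G(x,y)\gtrsim\sin x\,\sin y\,\max(x,y)^{s-3}$;
\item[(ii)] $|\partial_yG(x,y)|\lesssim_\delta x\max(x,y)^{s-3}$ if $|y-x|\ge\delta x$;
\item[(iii)] $\int_0^\pi G(x,y)\,dx\lesssim(\sin y)^s$;
\item[(iv)] if $f\ge0$ is nonincreasing and $f\sin x$ is integrable, then $G(f\sin x)/\sin x$ is nonincreasing.
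\end{itemize}
\end{lemma}

\begin{proof}
Write $g_t=g_{\pi,t}$. For $y\le x$ we have $g_t\ge t^2ye^{-tx}(1-x/\pi)$, so that $G\gtrsim y(\pi-x)|K'(x)|$. This gives (i). For (ii), note that $|\partial_yg_t|\lesssim t^2e^{-t(x-y)}$ if $y<x$ and $|\partial_yg_t|\lesssim t^3xe^{-t(y-x)}$ if $y>x$, and use \eqref{eq:K}. Part (iii) follows from
\[
\int_0^\pi g_t\,dx=1-\frac{\cosh t(\pi/2-y)}{\cosh(t\pi/2)}\le\min\big(1,ty,t(\pi-y)\big).
\]
In (iv) it is enough to treat $f=\mathbf 1_{(0,b)}$ and a single $t$. Then $\chi=g_t(f\sin x)$ lies between $0$ and $\frac{t^2}{1+t^2}\sin x$. Hence
\[
\chi=\tfrac{t^2}{1+t^2}\sin x-A\sinh tx\ \text{ on }(0,b),\qquad \chi=A'\sinh t(\pi-x)\ \text{ on }(b,\pi),
\]
with $A,A'\ge0$. It remains to observe that $\sinh tx/\sin x$ increases on $(0,\pi)$.
\end{proof}

Finally, we recall Schur's test. If $\phi>0$ and $G\phi\le q\phi$, then for all $h$,
\begin{equation}\label{eq:schur}
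\ip{G|h|}{|h|}\le\iint G(x,y)\,h(x)^2\,\frac{\phi(y)}{\phi(x)}\,dy\,dx\le\int_0^\ell qh^2\,dx.
\end{equation}
We write $G\le q$ when the left-hand side is bounded by the right-hand side for all $h$.

\section{The reduced equation}\label{sec:red}

A \emph{profile of half-period} $\ell\in(0,\infty]$ is a bounded, continuous, even and $2\ell$-periodic solution $u\not\equiv0$ of \eqref{eq:red} which is nondecreasing on $[0,\ell)$ and has $u(0)=0$. The constant is then $B=(Lu)(0)$. This section proves the following result for every $L$ as in Section~\ref{subsec:class}.

\begin{theorem}\label{thm:red}
For each $\ell\in(0,\infty]$ there is exactly one profile $u_\ell$. It depends continuously on $\ell$, in the sense of locally uniform convergence, and
\[
u_\ell<u_{\ell'}\quad\text{on }(0,\ell]\qquad\text{if }\ell<\ell'.
\]
The function $B(\ell)=(Lu_\ell)(0)$ is an increasing homeomorphism of $(0,\infty]$ onto $(0,B(\infty)]$. Moreover,
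\[
\tfrac12<u_\infty(\infty)<\tfrac23,\qquad \tfrac29<B(\infty)<\tfrac14 .
\]
\end{theorem}

\subsection{Symmetry and regularity}

\begin{lemma}\label{lem:sym}
After a translation, the function $u$ associated with a highest wave by \eqref{eq:subkdv} or \eqref{eq:subdp} is a profile.
\end{lemma}

\begin{proof}
Let $M=\sup u$. For $0<\lambda<M$ the sets $I_\lambda=\{u<\lambda\}$ are nested intervals $(c_\lambda-r_\lambda,c_\lambda+r_\lambda)$ with $r_\lambda<P/2$, and $u=M-\int_0^M\mathbf 1_{I_\lambda}\,d\lambda$. Put
\[
N(\lambda,\lambda')=(L\mathbf 1_{I_{\lambda'}})(c_\lambda+r_\lambda)-(L\mathbf 1_{I_{\lambda'}})(c_\lambda-r_\lambda).
\]
By \eqref{eq:red}, $Lu$ takes the same value at both ends of $I_\lambda$. Hence $\int_0^MN(\lambda,\lambda')\,d\lambda'=0$.

The function $L\mathbf 1_{I_{\lambda'}}$ decreases strictly with the distance to $c_{\lambda'}$ in $\mathbb S_P$, and $d=c_\lambda-c_{\lambda'}$ satisfies $|d|<P/2$. So $N$ has the sign of $-d$. If $\mathcal K$ is the odd primitive of the periodized kernel, and $r=r_\lambda$, $r'=r_{\lambda'}$, then
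\[
N=\mathcal K(d+r+r')-\mathcal K(d+r-r')-\mathcal K(d-r+r')+\mathcal K(d-r-r'),
\]
which is antisymmetric in $(\lambda,\lambda')$. It follows that
\[
\iint(\arctan c_\lambda-\arctan c_{\lambda'})\,N(\lambda,\lambda')\,d\lambda\,d\lambda'=0.
\]
Thus $c_\lambda$ is constant almost everywhere, and we translate this point to the origin.
\end{proof}

The next lemma is stated for an inequality, because it will also be applied to an obstacle problem. When $\ell=\infty$, the estimates $u\gtrsim x^s$ and $u'\lesssim x^{s-1}$ are understood on bounded intervals.

\begin{lemma}\label{lem:growth}
Let $u$ be bounded, nondecreasing and absolutely continuous on $[0,\ell)$, with $u(0)=0$ and $u\gtrsim x^s$. If $(u^2)'\le Gu'+Cx^{2s-1}$, then $u\lesssim x^s$ and $u'\lesssim x^{s-1}$.
\end{lemma}

\begin{proof}
In this proof, extend $u$ as a constant beyond $\ell$. By \eqref{eq:upper}, the integral $\int_0^xG(z,y)\,dz$ is $O(x^s)$ for all $y$, and $O(x^2y^{s-2})$ for $y\ge2x$. Hence
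\[
u(x)^2\lesssim x^s\sum_{j\ge1}2^{j(s-2)}u(2^jx)+x^{2s}.
\]
The finite number $M_\varepsilon=\sup u(x)/(x+\varepsilon)^s$ therefore satisfies $M_\varepsilon^2\lesssim M_\varepsilon+1$. Letting $\varepsilon\to0$ gives $u\lesssim x^s$.

By \eqref{eq:upper} and this bound, the region $y\notin(x/2,2x)$ contributes $O(x^{2s-1})$ to $(Gu')(x)$. So $W=x^{1-s}u'$ satisfies
\[
W(x)\lesssim1+\int_{x/2}^{2x}|1-y/x|^{s-1}W(y)\,\frac{dy}y,\qquad \int_{x/2}^{2x}W(y)\,\frac{dy}{y}\lesssim1.
\]
The first integral is a convolution on the multiplicative group, with a compactly supported kernel that lies in $L^p$ for some $p>1$. Some convolution power of this kernel is bounded, so finitely many iterations give $W\lesssim1$.
\end{proof}

\begin{lemma}\label{lem:reg}
A profile $u$ satisfies $0\le u\le1$, belongs to $C^{0,s}(\R)$, and is smooth away from its zeros. One has $u'>0$ on $(0,\ell)$, $u\eqsim|x|^s$ near the origin, and $G\le2u$. If $\ell=\pi$, then $u'\eqsim x^{s-2}\sin x$ on $(0,\pi)$.
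\end{lemma}

\begin{proof}
The bound $u\le1$ follows from $u^2\le Lu\le\sup u$. By \eqref{eq:deriv}, $u^2$ is strictly increasing on $[0,\ell)$. By \eqref{eq:K} and \cite[Proposition 2.78]{BCD}, $L$ maps $L^\infty$ to $C^{0,s}$ and raises H\"older--Zygmund regularity by $s$. It does so locally as well, since $K$ is smooth off the origin. The usual bootstrap in $u=\sqrt{Lu-B}$ (see \cite[Theorem 5.1]{EW}) shows that $u$ is smooth where it is positive. Thus
\begin{equation}\label{eq:diff}
2uu'=Gu'>0\qquad\text{on }(0,\ell),
\end{equation}
and $G\le2u$ by \eqref{eq:schur}.

Let $x$ be small and $y\in(x/2,x)$. By \eqref{eq:diff} and Lemma~\ref{lem:kernel}(i), which extends to $\ell=\infty$ near the origin because $G_\infty\ge G_\pi$,
\[
u(x)u'(y)\gtrsim x^{s-1}\int_{x/2}^xu'\,dz.
\]
Integrating in $y$ gives $u\gtrsim x^s$, as in \cite{Orke}. Lemma~\ref{lem:growth} now yields $u\lesssim x^s$ and $u'\lesssim x^{s-1}$, and the global H\"older continuity follows.

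Let $\ell=\pi$. Since $u'$ is smooth and odd about $\pi$, we have $u'\lesssim x^{s-2}\sin x$. For a small fixed $\delta$ we have $u(x/2)-u(\delta x)\gtrsim x^s$, and hence
\begin{equation}\label{eq:moment}
\int_0^xu'(y)\sin y\,dy\gtrsim x^{1+s}.
\end{equation}
The lower bound for $u'$ follows from this, \eqref{eq:diff} and Lemma~\ref{lem:kernel}(i).
\end{proof}

We can now prove the weak form of convexity that we need: a profile is a concave function of $-\cos x$.

\begin{lemma}\label{lem:cone}
If $u$ is a profile with $\ell=\pi$, then $f=u'/\sin x$ is nonincreasing on $(0,\pi)$.
\end{lemma}

\begin{proof}
Put $\mathcal Gh=G(h\sin x)/\sin x$, so that $2uf=\mathcal Gf$. Define
\[
\mathcal G_0h(x)=c\int_0^\pi\max(x,y)^{s-3}h(y)\sin^2y\,dy,
\]
where $c>0$ is so small that $\mathcal G-\mathcal G_0$ has a nonnegative kernel; this is possible by Lemma~\ref{lem:kernel}(i). Note that $\mathcal G_0h$ is nonincreasing whenever $h\ge0$. By \eqref{eq:moment} and Lemma~\ref{lem:reg}, $\mathcal G_0f\gtrsim x^{2s-2}\gtrsim uf$. Hence $\mathcal G_0f\ge2c'uf$ for some $c'>0$.

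Let $\underline f(x)=\inf_{(0,x]}f$ and $r=f-\underline f\ge0$. By Lemma~\ref{lem:kernel}(iv), the function $(\mathcal G\underline f+\mathcal G_0r)/(2u)$ is nonincreasing. It is at most $f$, and therefore at most $\underline f$. With $\theta=\sup r/f\le1$, we obtain
\[
r\le\frac{(\mathcal G-\mathcal G_0)r}{2u}\le\theta\,\frac{(\mathcal G-\mathcal G_0)f}{2u}\le\theta(1-c')f.
\]
Thus $\theta=0$.
\end{proof}

\subsection{A coercivity inequality}\label{subsec:coercive}

In this subsection $\ell=\pi$, $u$ is a profile, and $v$ and $F$ satisfy the following assumption.
\begin{itemize}
\item[(H)] The function $v$ is absolutely continuous on $[0,\pi]$, with $v(0)=0$ and $|v'|\lesssim x^{s-1}$. One has $u+v\ge0$ and $G\le2(u+v)$. The function $F$ is bounded, and
\begin{equation}\label{eq:v}
(2uv+v^2)'=Gv'+F\qquad\text{a.e. on }\{v\ne0\}.
\end{equation}
\end{itemize}
The function $p=u+\frac23v$ is a convex combination of $u$ and $u+v$, so $p\ge0$ and $G\le2p$. We shall use the identities
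\begin{equation}\label{eq:ids}
v\,(2uv+v^2)'=u'v^2+(pv^2)',\qquad v'(2uv+v^2)'=2(u+v)v'^2+2u'vv'.
\end{equation}
For $s\le\frac13$, the bound $|v'|\lesssim x^{s-1}$ does not make the second expression integrable. So we first show that $v$ decays faster at the crest than $u$ does.

\begin{lemma}\label{lem:energy}
Under assumption \textup{(H)}, $\int_0^\pi(x^{s-2}v^2+x^sv'^2)\,dx<\infty$.
\end{lemma}

\begin{proof}
Let $0<\varepsilon<1$ and $h=v/(x+\varepsilon)$. Then $|h|\lesssim x^{s-1}$ uniformly in $\varepsilon$. We multiply \eqref{eq:v} by $h$, use \eqref{eq:ids}, and discard a nonnegative boundary term at $\pi$. This gives
\begin{equation}\label{eq:step1}
\int_0^\pi\frac{u'v^2}{x+\varepsilon}\,dx+\int_0^\pi ph^2\,dx\le\ip{Gv'}h+C.
\end{equation}
For fixed $t$, the function $\chi=g_{\pi,t}h$ vanishes at $0$ and $\pi$, and $h=\chi-t^{-2}\chi''$. Therefore
\begin{align*}
2\ip{v'}\chi&=-\int_0^\pi(x+\varepsilon)\big(\chi^2-t^{-2}\chi'^2\big)'\,dx\\
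&=\int_0^\pi\big(\chi^2-t^{-2}\chi'^2\big)\,dx+\frac{(\pi+\varepsilon)\chi'(\pi)^2-\varepsilon\chi'(0)^2}{t^2}\le\ip\chi h+C.
\end{align*}
Here we used $\ip\chi h=\int(\chi^2+t^{-2}\chi'^2)\,dx$ and $t^{-1}|\chi'(\pi)|\le\int_0^\pi te^{-t(\pi-y)}|h|\,dy\lesssim1$. Integration against $\rho$ gives
\[
\ip{Gv'}h\le\tfrac12\ip{Gh}h+C\le\int_0^\pi ph^2\,dx+C.
\]
The first term in \eqref{eq:step1} is thus bounded as $\varepsilon\to0$. Since $u'\gtrsim x^{s-1}$ near the origin, $V=x^{(s-1)/2}|v|$ belongs to $L^2(dx/x)$.

Next let $E=x^{(s+1)/2}|v'|$, and extend $E$ and $V$ by zero beyond $\pi$. We have $2u+v\gtrsim x^s$, and $v'=0$ a.e. on $\{v=0\}$. So \eqref{eq:v} implies
\[
|v'|\lesssim x^{-s}(|Gv'|+1)+|v|/x\qquad\text{a.e.}
\]
In the integral $Gv'$ we integrate by parts over $|y-x|>\delta x$, where $0<\delta<\frac12$, and apply \eqref{eq:upper} and Lemma~\ref{lem:kernel}(ii). The result is $E\le T_\delta E+R$, where
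\[
T_\delta E(x)=C\int_{|y/x-1|<\delta}|1-y/x|^{s-1}E(y)\,\frac{dy}y
\]
with $C$ independent of $\delta$, and
\[
R(x)\lesssim_\delta x^{\frac{1-s}2}\mathbf 1_{\{x<\pi\}}+V(x)+\sum_\pm V\big((1\pm\delta)x\big)+\int_0^\infty\min\Big(\frac xy,\frac yx\Big)^{\frac{3-s}2}V(y)\,\frac{dy}y.
\]
By Young's inequality, $R\in L^2(dx/x)$. For small $\delta$, the norm of $T_\delta$ on $L^2(dx/x)$ is at most $\frac12$, and $T_\delta x^{-1}\le\frac12x^{-1}$. Since $E\lesssim x^{-1}$, iteration gives $E\le\sum_{n\ge0}T_\delta^nR\in L^2(dx/x)$.
\end{proof}

\begin{proposition}\label{prop:coercive}
Assume \textup{(H)}. If $v(\pi)=0$ and $v\not\equiv0$, then
\[
\int_0^\pi\frac{F}{\sin x}\,(v\sin x)'\,dx>0 .
\]
\end{proposition}

\begin{proof}
Put $\omega=v/\sin x$. By Lemma~\ref{lem:energy}, both $v'$ and $\omega$ belong to $L^2(x^sdx)$. The bilinear form of $G$ is bounded on this space, because $G\le2u\lesssim x^s$. Moreover, $v(x)^2\lesssim x^{1-s}\int_0^xy^sv'^2\,dy=o(x^{1-s})$ as $x\to0$, and $v=O(\pi-x)$ as $x\to\pi$. Hence the integrals below converge and all boundary terms vanish.

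We multiply \eqref{eq:v} by $v'+v\cot x$, which is zero a.e. on $\{v=0\}$. By \eqref{eq:ids}, the integral in the statement equals
\begin{align*}
&\Big(2\int_0^\pi(u+v)v'^2\,dx-\ip{Gv'}{v'}\Big)+\int_0^\pi\frac{u'}{\sin x}\,(v^2\sin x)'\,dx\\
&\qquad+\Big(\int_0^\pi p\,\omega^2\,dx-\tfrac12\ip{G\omega}\omega\Big)+\Big(\tfrac12\ip{G\omega}\omega-\ip{Gv'}{\omega\cos x}\Big).
\end{align*}
The first and third terms are nonnegative, since $G\le2(u+v)$ and $G\le2p$. The second is nonnegative by Lemma~\ref{lem:cone} and an integration by parts. It remains to show that the fourth is positive.

Write $\omega=\sum_{k\ge1}b_k\sin kx$, $b_0=0$ and $m_k=m(k)$, and suppose first that $v\in C_c^\infty(0,\pi)$. Then
\[
v'=\sum_{n\ge1}\tfrac n2(b_{n-1}-b_{n+1})\sin nx,\qquad \omega\cos x=\sum_{n\ge1}\tfrac12(b_{n-1}+b_{n+1})\sin nx.
\]
Consequently,
\begin{align*}
\tfrac12\ip{G\omega}\omega-\ip{Gv'}{\omega\cos x}
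&=\frac\pi4\sum_{k\ge1}m_kb_k^2-\frac\pi8\sum_{n\ge1}nm_n(b_{n-1}^2-b_{n+1}^2)\\
&=\frac\pi8\sum_{k\ge1}\big((k+1)(m_k-m_{k+1})+(k-1)(m_{k-1}-m_k)\big)b_k^2.
\end{align*}
Every coefficient is positive, because $m$ is strictly decreasing. In general, cutting off at both endpoints and mollifying gives $v_j\in C_c^\infty(0,\pi)$ with $v_j'\to v'$ and $v_j/\sin x\to\omega$ in $L^2(x^sdx)$. This space is contained in $L^1(0,\pi)$, so the sine coefficients converge. By Fatou's lemma, the fourth term is bounded below by the last series, which is positive.
\end{proof}

\subsection{Periodic profiles}

For $U\in C[0,\ell]$ we write $Z_U=LU-(LU)(0)$. If $U$ is nondecreasing, then so is $Z_U$, by \eqref{eq:deriv}. Since $K\in L^1$, the map $U\mapsto Z_U$ is compact on $C[0,\ell]$.

\begin{proposition}\label{prop:exist}
For each finite $\ell$ there is a profile $u$ with $\int_0^\ell u\cos(k\pi x/\ell)\,dx\le0$ for all $k\ge1$.
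\end{proposition}

\begin{proof}
Take $\ell=\pi$, and put $J(U)=\int_0^\pi\sin x\,dU=-\int_0^\pi U\cos x\,dx$. Let $\mathcal C$ be the set of nondecreasing $U\in C[0,\pi]$ such that $U(0)=0$, $U(\pi)=1$ and $J(U)\ge\varepsilon$, and whose cosine coefficients of order $k\ge1$ are nonpositive. This set is closed and convex, and it contains $\sin^2(x/2)$ when $\varepsilon$ is small.

Let $U\in\mathcal C$. Then $Z_U(\pi)\ge J(Z_U)=m(1)J(U)\ge m(1)\varepsilon$. By Lemma~\ref{lem:kernel}(iii) and Jensen's inequality, $Z_U(\pi)\le CJ(U)^s$. Define $\mathcal TU=(Z_U/Z_U(\pi))^{1/2}$. As the square root has slope at least $\frac12$ on $[0,1]$,
\[
J(\mathcal TU)\ge\frac{J(Z_U)}{2Z_U(\pi)}\ge\frac{m(1)}{2C}\,\varepsilon^{1-s}\ge\varepsilon
\]
for small $\varepsilon$. Furthermore, $Z_U$ is a positive multiple of $1-\gamma$, where $\gamma$ has nonnegative cosine coefficients and $\gamma(0)=1$. Since $\sqrt{1-\gamma}=1-\sum_{n\ge1}c_n\gamma^n$ with summable $c_n>0$, the sign of the coefficients is preserved.

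Thus $\mathcal T$ is a continuous and compact map of $\mathcal C$ into itself. Schauder's theorem gives a fixed point $U$, and $u=Z_U(\pi)U$ is a profile.
\end{proof}

The next proposition constructs a solution above a given profile. The term $\lambda S$ is needed only in the proof of uniqueness.

\begin{proposition}\label{prop:lift}
Let $u$ be a profile of half-period $\pi$. Let $\pi\le\ell<\infty$, $b\ge0$ and $S(x)=\sin^2(\pi x/2\ell)$. Then there are $\lambda\ge0$ and an absolutely continuous function $U$ on $[0,\ell]$, with $U(0)=0$ and $0<U'\lesssim x^{s-1}$ a.e., such that
\[
U^2=Z_U+\lambda S,\qquad U(\ell)\ge b,\qquad\lambda\,(U(\ell)-b)=0.
\]
Moreover, $U\ge u$ on $(0,\pi]$, with strict inequality if $\ell>\pi$.
\end{proposition}

\begin{proof}
Let $u_0(x)=u(\min(x,\pi))$ on $[0,\ell]$, and $M=\max(1,b)$. Consider the nondecreasing $U\in C[0,\ell]$ with $U(0)=0$ and $u_0\le U\le M$. On this closed convex set, define the map
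\[
U\mapsto\max\big(u_0,\sqrt Z\big),\qquad Z=Z_U+\lambda S,\qquad\lambda=\big(b^2-Z_U(\ell)\big)_+ .
\]
Since $Z\le\max(M,b^2)\le M^2$, this is a continuous and compact map of the set into itself. Let $U$ be a fixed point. It is absolutely continuous, and $(U^2)'\le G_\ell U'+Cx^{2s-1}$. So $U'\lesssim x^{s-1}$ by Lemma~\ref{lem:growth}. We must show that the obstacle $u_0$ is inactive.

Put $v=U-u\ge0$ on $[0,\pi]$, and $G=G_\pi$. On $(0,\pi)$, the difference between $\chi_t=g_{\ell,t}U'$ and $g_{\pi,t}U'$ solves the homogeneous equation and vanishes at the origin. Hence
\begin{equation}\label{eq:force}
(Z-u^2)'=Gv'+f,\qquad f=\int\chi_t(\pi)\,\frac{\sinh tx}{\sinh t\pi}\,d\rho(t)+\lambda S'.
\end{equation}
The function $f$ is bounded and nonnegative, and $f/\sin x$ is nondecreasing on $(0,\pi)$. Unless $\ell=\pi$ and $\lambda=0$, it is strictly positive.

Suppose that $v(x_0)=0$ for some $x_0\in(0,\pi]$. Write $v=v_1+v_2$, where $v_1=v\mathbf 1_{[0,x_0]}$. Then $v_2$ is Lipschitz, and for $x<x_0$ an integration by parts gives
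\[
(Gv_2')(x)=\int\frac{t^2\sinh tx}{\sinh t\pi}\int_{x_0}^\pi\cosh t(\pi-y)\,v_2(y)\,dy\,d\rho(t).
\]
Thus $F=f+Gv_2'$ is bounded, and $F/\sin x$ is nonnegative and nondecreasing on $(0,x_0)$. Where $v_1>0$ we have $U^2=Z$, and so $(2uv_1+v_1^2)'=Gv_1'+F$. Also, $G\le2u\le2(u+v_1)$. Hence $v_1$ and $F$ satisfy (H), while
\[
\int_0^\pi\frac F{\sin x}\,(v_1\sin x)'\,dx=-\int_0^{x_0}v_1\sin x\;d\Big(\frac F{\sin x}\Big)\le0.
\]
Proposition~\ref{prop:coercive} forces $v_1\equiv0$. But now \eqref{eq:force} gives $\int_0^{x_0}F\,dx=Z(x_0)-u(x_0)^2\le0$. So $f$ and $Gv_2'$ vanish on $(0,x_0)$. This means that $\ell=\pi$, $\lambda=0$ and $v_2\equiv0$, that is, $U=u$ and $U^2=Z$.

Otherwise $v>0$ on $(0,\pi]$. Then $Z>u_0^2$ on $(0,\pi]$, and hence on $(0,\ell]$, since $Z$ is nondecreasing. Again $U^2=Z$. In both cases $2UU'\ge G_\ell U'>0$ and $U(\ell)^2=\max(Z_U(\ell),b^2)$, which gives the remaining claims.
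\end{proof}

\begin{proposition}\label{prop:unique}
For each finite $\ell$ there is only one profile $u_\ell$. If $\ell<\ell'<\infty$, then $u_\ell<u_{\ell'}$ on $(0,\ell]$ and $B(\ell)<B(\ell')$.
\end{proposition}

\begin{proof}
Take $\ell=\pi$. We first show that two ordered profiles $U\ge u$ coincide. The difference $v=U-u$ satisfies (H) with $F=0$, and
\[
2uv'+2U'v=Gv'.
\]
By Lemma~\ref{lem:energy} we may multiply this equation by the positive part $h=(v')_+$ and integrate. Since $G$ is a positive kernel and $G\le2u$,
\[
2\int_0^\pi uh^2\,dx+2\int_0^\pi U'vh\,dx=\ip{Gv'}h\le\ip{Gh}h\le2\int_0^\pi uh^2\,dx.
\]
Hence $vh=0$. So $v^2$ is nonincreasing, and $v\equiv0$.

Now let $u_1$ and $u_2$ be any two profiles, with $u_1(\pi)\le u_2(\pi)$. Apply Proposition~\ref{prop:lift} to $u_1$, with $\ell=\pi$ and $b=u_2(\pi)$. The resulting function satisfies $G\le2U$ by \eqref{eq:schur}. Hence $v=U-u_2$ satisfies (H) relative to $u_2$, with $F=\frac\lambda2\sin x$.

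If $\lambda>0$, then $v(\pi)=0$, and the integral in Proposition~\ref{prop:coercive} is zero. This gives $U=u_2$, which is impossible when $\lambda>0$. So $\lambda=0$, and $U$ is a profile above $u_1$. By the first paragraph $U=u_1$, and therefore $u_1(\pi)=u_2(\pi)$. Proposition~\ref{prop:coercive}, applied to $u_1-u_2$ with $F=0$, now yields $u_1=u_2$.

For $\ell'>\pi$, Proposition~\ref{prop:lift} with $b=0$ gives a profile of half-period $\ell'$ that lies strictly above $u_\pi$ on $(0,\pi]$. By uniqueness it is $u_{\ell'}$. Thus $u_{\ell'}\ge u_0=u_\pi(\min(\,\cdot\,,\pi))$ on $[0,\ell']$. Extending $u_0$ with period $2\ell'$ and using \eqref{eq:deriv}, we find
\begin{align*}
B(\ell')\ge(Lu_0)(0)&=\int\!\!\int_0^\pi\frac{\sinh t(\ell'-y)}{\sinh t\ell'}\,u_\pi'(y)\,dy\,d\rho(t)\\
&>\int\!\!\int_0^\pi\frac{\sinh t(\pi-y)}{\sinh t\pi}\,u_\pi'(y)\,dy\,d\rho(t)=B(\pi).\qedhere
\end{align*}
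\end{proof}

\subsection{The solitary profile}

\begin{proposition}\label{prop:solitary}
There is at most one profile $u$ with $\ell=\infty$. Its limit $A=u(\infty)$ satisfies $\frac12<A<\frac23$, and $B=A(1-A)$.
\end{proposition}

\begin{proof}
The formula for $B$ follows by letting $x\to\infty$ in \eqref{eq:red}. We have $G\le2u\le2A$. Testing this with $\mathbf 1_{(0,R)}$ and letting $R\to\infty$ gives $A\ge\frac12$.

Suppose that $A=\frac12$. Then $\phi=\frac12-u$ is positive, tends to zero, and solves $\phi^2=\phi-L\phi$. Since $|(e_t*\phi)'|\le t\,e_t*\phi$,
\[
\int_0^R\phi^2\,dx=-\int t^{-2}(e_t*\phi)'(R)\,d\rho(t)\le t_0^{-1}(L\phi)(R)\to0\qquad\text{as }R\to\infty.
\]
This is absurd, so $A>\frac12$.

Next, let $v$ and $q$ be even and absolutely continuous, with integrable derivatives. Assume that $v(0)=0$ and $qv=Lv-(Lv)(0)$. The function $\psi_t=e_t*v$ satisfies $2v\psi_t'=(\psi_t^2-t^{-2}\psi_t'^2)'$ and $\psi_t'(0)=0$. Integrating over $(0,\infty)$ and against $\rho$, we get
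\[
2\int_0^\infty v\,(qv)'\,dx=v(\infty)^2-\int\psi_t(0)^2\,d\rho(t),
\]
that is,
\begin{equation}\label{eq:ham}
(q(\infty)-1)\,v(\infty)^2+\int_0^\infty q'v^2\,dx+\int\psi_t(0)^2\,d\rho(t)=0.
\end{equation}
If $u_1$ and $u_2$ are profiles, take $v=u_1-u_2$ and $q=u_1+u_2$. Since $q(\infty)>1$ and $q'>0$, it follows that $v\equiv0$.

Finally, take $v=q=u$. Then \eqref{eq:ham} reads $\int\psi_t(0)^2\,d\rho=A^2-\frac43A^3$, while $\int\psi_t(0)\,d\rho=B=A(1-A)$. By \eqref{eq:deriv}, $\psi_t(0)$ is strictly decreasing in $t$. As $\rho$ is not a point mass, the Cauchy--Schwarz inequality is strict:
\begin{equation}\label{eq:cs}
A^2(1-A)^2<A^2-\tfrac43A^3.
\end{equation}
This is equivalent to $A<\frac23$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Propositions~\ref{prop:exist} and~\ref{prop:unique} give existence, uniqueness and ordering for finite $\ell$. Let $\ell_n\to\ell\in(0,\infty]$, with $\ell_n$ finite. The functions $u_{\ell_n}$ are bounded by $1$, and they are equicontinuous by \eqref{eq:red}. They lie above a fixed profile near the origin. So every locally uniform limit of a subsequence is a profile of half-period $\ell$.

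This proves existence for $\ell=\infty$. By uniqueness, it also proves the continuity of $u_\ell$ and $B(\ell)$ on $(0,\infty]$. The strict inequalities extend to $\ell'=\infty$ by passing through an intermediate half-period.

By \eqref{eq:deriv} and \eqref{eq:upper}, $u_\ell(\ell)^2\lesssim\ell^su_\ell(\ell)$ uniformly in $\ell$. Hence $0<B(\ell)\le u_\ell(\ell)\to0$ as $\ell\to0$. The bounds at $\ell=\infty$ follow from Proposition~\ref{prop:solitary}.
\end{proof}

\section{The fKdV and fDP equations}\label{sec:main}

\subsection{Classification of highest waves}

By Lemma~\ref{lem:sym} and Theorem~\ref{thm:red}, the highest waves of period $P$ are exactly the functions obtained from $u_{P/2}$ by \eqref{eq:subkdv} or \eqref{eq:subdp}, with parameters that match $B(P/2)$. They satisfy \eqref{eq:shape} by Lemma~\ref{lem:reg}.

\begin{proof}[Proof of Theorem~\ref{thm:kdv}]
Since $0<B(P/2)<\frac14$, the equation $\mu(2-\mu)=4B(P/2)$ has the two roots
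\[
\mu_P=1-\sqrt{1-4B(P/2)}\in(0,1)\qquad\text{and}\qquad2-\mu_P.
\]
The inequality $B(\infty)>\frac29$ is equivalent to $\mu_\infty>\frac23$. As $\mu_P-\varphi_P=2u_{P/2}$, the other claims follow from Theorem~\ref{thm:red}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
By \eqref{eq:subdp}, a highest wave with period $P$ and speed $\mu$ exists if and only if
\[
\kappa=\mu^2\,\Gamma(P),\qquad\Gamma(P)=1-\tfrac92B(P/2),
\]
and it is then equal to $\mu(1-\frac32u_{P/2})$. By Theorem~\ref{thm:red}, $\Gamma$ is a decreasing homeomorphism of $(0,\infty]$ onto $[\Gamma(\infty),1)$, and $-\frac18<\Gamma(\infty)<0$. It therefore has exactly one zero $P_*$, which is finite. The existence criterion and (i)--(iii) follow, with $\nu=|\Gamma(\infty)|^{-1/2}$. The solitary wave tends to $\mu(1-\frac32u_\infty(\infty))\in(0,\mu/4)$.
\end{proof}

\begin{remark}
For the classical Degasperis--Procesi equation $m(\xi)=4/(4+\xi^2)$, and $\rho$ is the point mass at $t=2$. Then \eqref{eq:cs} becomes an equality, $B(\infty)=\frac29$, and $u=\frac23(1-e^{-|x|})$ gives the peakon.
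\end{remark}

\subsection{The critical period for small $s$}

In this subsection $m(\xi)=4/(3+\langle\xi\rangle^s)$, and $C$ denotes an absolute constant.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Since $m(2\pi/P_0)=\frac23$, we must show that $m(2\pi/P_*)<\frac23$. Let $\ell<\infty$, and put $m_k=m(k\pi/\ell)$. As $|\xi m'(\xi)|\le s$,
\begin{equation}\label{eq:flat}
0\le m_1-m_k\le s\log k\qquad\text{for }k\ge1.
\end{equation}
Rescale $u=u_\ell$ to the period $2\pi$, and denote mean values by a bar. Write
\[
u=\bar u-\phi,\qquad\phi=\sum_{k\ge1}a_k\cos kx,\qquad V=\overline{\phi^2}>0.
\]
By Proposition~\ref{prop:exist} and uniqueness, $a_k\ge0$. Also, $\frac\pi2a_1=\int_0^\pi u'\sin x\,dx>0$. The Fourier modes of \eqref{eq:red} are
\begin{equation}\label{eq:modes}
B=\bar u(1-\bar u)-V,\qquad(2\bar u-m_k)a_k=2\,\overline{\phi^2\cos kx}=\tfrac12\sum_{j=1}^{k-1}a_ja_{k-j}+\sum_{j\ge1}a_ja_{j+k}.
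\end{equation}

We claim that $V\to0$ as $s\to0$, uniformly in $\ell$. Along any sequence with $s\to0$, Helly's theorem gives a subsequence on which $u\to u_*$ pointwise and $m_1\to m_*$. By \eqref{eq:red} and \eqref{eq:flat}, all nonconstant Fourier modes of $u_*^2-m_*u_*$ vanish. By Lemma~\ref{lem:cone}, $u_*$ is a concave function of $-\cos x$, and is hence continuous on $(0,\pi)$. It takes at most two values there, so it is constant. This proves the claim.

Next we bound $V$ in terms of $\delta=2\bar u-m_1$. The cases $k=1,2$ of \eqref{eq:modes}, together with \eqref{eq:flat}, give
\[
0\le a_2\le\delta,\qquad a_1^2\le2(\delta+s)a_2\le2\delta(\delta+s).
\]
Lemma~\ref{lem:cone} implies that $u'(y)\int_0^y\sin^2z\,dz\le\frac\pi2a_1\sin y$, so $u'(y)\le Ca_1y^{-2}$. Moreover, $\int_0^{\pi/2}yu'\,dy\le\frac\pi2\int_0^\pi u'\sin y\,dy\le Ca_1$. Therefore
\[
|\phi(x)|=\Big|\int_x^\pi u'\,dy-\frac1\pi\int_0^\pi yu'\,dy\Big|\le\frac{Ca_1}x.
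\]
It follows that
\begin{equation}\label{eq:var}
V=\overline{\phi^2\cos x}+\overline{\phi^2(1-\cos x)}\le\tfrac12\delta a_1+Ca_1^2\le C\delta\big(\sqrt V+\delta+s\big).
\end{equation}

Let $s$ be so small that $V<\frac1{36}$ for all $\ell$. If $\bar u=\frac12$, then $B>\frac29$ by \eqref{eq:modes}, and so $\ell>P_*/2$. Since $\bar u$ is continuous in $\ell$ and tends to zero with $\ell$, we conclude that $\bar u<\frac12$ at $\ell=P_*/2$. At this half-period $B=\frac29$, and $\beta=\bar u-\frac13$ satisfies
\[
V=\beta(\tfrac13-\beta),\qquad\text{whence}\qquad0<\beta\le6V.
\]
If $m_1\ge\frac23$, then $\delta\le2\beta\le12V$, and \eqref{eq:var} gives $1\le C(\sqrt V+V+s)$. This is impossible for small $s$. Hence $m(2\pi/P_*)=m_1<\frac23$.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 1.2]{Orke} shows that the global bifurcation curve constructed there leads to a highest wave whenever its speed stays bounded. So for $\kappa>0$, small $s$ and every $P\in[P_*,P_0)$, the speed is unbounded along that curve.
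\end{remark}

\begin{thebibliography}{99}

\bibitem{Arnesen} M.~N. Arnesen, \emph{A non-local approach to waves of maximal height for the Degasperis--Procesi equation}, J. Math. Anal. Appl. 479 (2019).

\bibitem{BCD} H.~Bahouri, J.-Y. Chemin and R.~Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BEP} G.~Bruell, M.~Ehrnstr\"om and L.~Pei, \emph{Symmetry and decay of traveling wave solutions to the Whitham equation}, J. Differential Equations 262 (2017).

\bibitem{BP} G.~Bruell and L.~Pei, \emph{Symmetry of periodic traveling waves for nonlocal dispersive equations}, SIAM J. Math. Anal. 55 (2023).

\bibitem{CS} X.~Cabr\'e and Y.~Sire, \emph{Nonlinear equations for fractional Laplacians, I: Regularity, maximum principles, and Hamiltonian estimates}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014).

\bibitem{CHVY} J.~A. Carrillo, S.~Hittmeir, B.~Volzone and Y.~Yao, \emph{Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics}, Invent. Math. 218 (2019).

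\bibitem{Dahne} J.~Dahne, \emph{Highest cusped waves for the fractional KdV equations}, arXiv:2308.16579.

\bibitem{EMV} M.~Ehrnstr\"om, O.~I.~H. M{\ae}hlen and K.~Varholm, \emph{On the precise cusped behaviour of extreme solutions to Whitham-type equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 42 (2025), 125--162.

\bibitem{ENW} M.~Ehrnstr\"om, K.~Nik and C.~Walker, \emph{A direct construction of a full family of Whitham solitary waves}, Proc. Amer. Math. Soc. 151 (2023).

\bibitem{EW} M.~Ehrnstr\"om and E.~Wahl\'en, \emph{On Whitham's conjecture of a highest cusped wave for a nonlocal dispersive equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019).

\bibitem{EGV} A.~Enciso, J.~G\'omez-Serrano and B.~Vergara, \emph{Convexity of Whitham's highest cusped wave}, arXiv:1810.10935.

\bibitem{FLS} R.~L. Frank, E.~Lenzmann and L.~Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math. 69 (2016).

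\bibitem{HX} F.~Hildrum and J.~Xue, \emph{Periodic H\"older waves in a class of negative-order dispersive equations}, J. Differential Equations 343 (2023).

\bibitem{Kato} T.~Kato, \emph{Note on fractional powers of linear operators}, Proc. Japan Acad. 36 (1960).

\bibitem{Kobayashi} K.~Kobayashi, \emph{On the global uniqueness of Stokes' wave of extreme form}, IMA J. Appl. Math. 75 (2010).

\bibitem{Lenells} J.~Lenells, \emph{Traveling wave solutions of the Degasperis--Procesi equation}, J. Math. Anal. Appl. 306 (2005).

\bibitem{LY} J.~Li and S.~Yang, \emph{Unstable spectra of near-extreme Stokes waves across all Floquet exponents}, arXiv:2612.26626.

\bibitem{Lien} R.~{\O}. Lien, \emph{Higher-order estimates of highest waves of the Whitham equation}, arXiv:2609.24447.

\bibitem{Orke} M.~C. {\O}rke, \emph{Highest waves for fractional Korteweg--De Vries and Degasperis--Procesi equations}, arXiv:2201.13159.

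\bibitem{TWW} T.~Truong, E.~Wahl\'en and M.~H. Wheeler, \emph{Global bifurcation of solitary waves for the Whitham equation}, Math. Ann. 383 (2022).

\bibitem{YX} S.~Yadav and J.~Xue, \emph{A direct construction of solitary waves for a fractional Korteweg--De Vries equation with an inhomogeneous symbol}, arXiv:2407.02717.

\end{thebibliography}

\end{document}
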